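\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\size}{size}

\title{A Sharp Stability Threshold for Context Attribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Leave-one-out (LOO) context attribution measures how a language model responds to the deletion of each of the $n$ tokens in its prompt. Liaw, Mehta, Velegkas, and Zhou estimate all $n$ values to error $\eps$, with failure probability $\delta$, from $O((\sqrt{\log(1/\eps)}+\log(1/\delta))/\eps)$ evaluation calls. They assume that the degree-$r$ Taylor tensor has Frobenius norm $O(4^{-r})$. We treat every decay rate $B^{-r}$ with $B>1$. For fixed $\delta$, we prove that $O(\sqrt{\log(1/\eps)}/\eps)$ calls suffice for all $n$ if and only if $B\ge3^{1/3}$. Below this threshold, the complexity for large $n$ is $\eps^{-(\log_B3)/3}$ up to logarithmic factors. Above it, the complexity is $\Theta(\min\{n,\sqrt{\log(1/(\eps\delta))}/\eps\})$ as long as $\log(1/\delta)$ is at most a certain power of $1/\eps$, and this restriction cannot be removed.

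The algorithm differentiates the gradient circuit along sparse directions obtained by hashing the tokens. It locates its own inaccurate estimates through the mean value property of polynomials, with no variance estimation. The lower bounds hide one LOO value in a random polynomial in high powers of the downweights.
\end{abstract}

\tableofcontents

\section{Introduction}
How smooth must a language model be, as a function of its prompt, for a few evaluations to reveal the influence of every token? Such influence scores are used to trace a response to its sources and to shorten long contexts~\cite{CSGM24,LKR25}.

Let $\phi(w)$ be a scalar measurement of the model, such as the log-probability of a fixed response, when token $i$ is suppressed with downweight $w_i\in[0,1]$. The full prompt is $w=0$, and the \emph{leave-one-out (LOO) values} are $\phi(e_1),\dots,\phi(e_n)$. Liaw, Mehta, Velegkas, and Zhou~\cite{LMVZ26} showed that these can be estimated with a number of calls independent of $n$ if the Taylor coefficients of $\phi$ decay like $4^{-r}$. Any rate $B^{-r}$ with $B>1$ already controls the Taylor remainder at $e_i$. We ask what attribution costs throughout this range.

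\begin{center}\fbox{\parbox{0.92\textwidth}{All LOO values can be estimated to error $\eps$ with $O(\sqrt{\log(1/\eps)}/\eps)$ calls exactly when $B\ge3^{1/3}\approx1.442$. For $1<B<3^{1/3}$, the optimal exponent of $1/\eps$ is $\frac13\log_B3$.}}\end{center}

\subsection{Our Contributions}
\paragraph{Stability.}
Write $\phi(w)=\sum_rT^{(r)}[w^{\otimes r}]$ with symmetric tensors $T^{(r)}$. Following Gunn~\cite{Gun26}, $\phi$ is \emph{$\alpha$-stable} if $\norm{T^{(r)}}_F\le\alpha(B)B^{-r}$ for all $B>0$ and $r\ge1$. We use a single value of $B$, called the \emph{radius}, and measure error in units of $\alpha(B)$. The main theorem of~\cite{LMVZ26} concerns radius $4$. It achieves error $\eps$ with probability $1-\delta$ using
\begin{equation}\label{eq:old}
O\bigl(\min\{n,(\sqrt{\log(1/\eps)}+\log(1/\delta))/\eps\}\bigr)
\end{equation}
calls. (Its proof gives slightly more, with $\log(1/\delta)$ divided by $\sqrt{\log(1/\eps)}$.) The same paper proves that \eqref{eq:old} is optimal for fixed $\delta$.

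A call returns derivatives of $\nabla\phi$ along a complex line. We say that the call is \emph{radial} if this line passes through the origin. The algorithm of~\cite{LMVZ26} and ours make only radial calls.

\begin{theorem}[Informal; see Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Fix a radius $B>1$, and let $\gamma=\frac13\log_B3$.
\begin{itemize}
\item For fixed $\delta$, the optimal number of radial calls is
\[
\Theta\left(\min\left\{n,\ \frac{\sqrt{\log(1/\eps)}}{\eps}+\frac{\eps^{-\gamma}}{\log^{1/3}(1/\eps)}\right\}\right).
\]
Arbitrary calls save at most a constant factor if $B\ge3^{1/3}$, and at most a factor $O(\log(1/\eps))$ otherwise.
\item If $B>3^{1/3}$, there is an explicit $c_B>0$ such that, for fixed $c<c_B$ and $\log(1/\delta)\le\eps^{-c}$, the optimal number of arbitrary calls is
\[
\Theta\left(\min\left\{n,\ \frac{\sqrt{\log(1/(\eps\delta))}}{\eps}\right\}\right).
\]
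\item The last bound is false when $\log(1/\delta)=\eps^{-2}$, even if $\log(1/\delta)$ is added to it.
\end{itemize}
\end{theorem}

At radius $4$, the second bound holds for $c=1.965$ and fails for $c=1.967$. For $\log(1/\delta)=\eps^{-2}$ and large $n$, the complexity lies between $\eps^{-2.016}$ and $\eps^{-2.017}$, whereas \eqref{eq:old} gives $\eps^{-3}$. Our upper bound at radius $4$ is $O$ of \eqref{eq:old} for every $\delta$. We also reduce the memory for sketches at fixed $\delta$ from $\widetilde O(n/\eps)$ to $O(n\log^2(1/\eps))$.

Two gaps remain. We do not know whether non-radial calls save a logarithmic factor when $B<3^{1/3}$. We also do not determine the exact dependence on $\delta$ outside the range of the second item. The results are theoretical, and we have not optimized constants.

\paragraph{Technical Contributions.}
We keep two ideas from~\cite{LMVZ26}: forward differentiation of the backpropagation circuit, and exact evaluation of the coordinates that a sketch handles badly. We replace their Gaussian directions by hashed ones, and their variance estimates by two tests based on the mean value property. The lower bounds use instances of degree $\Theta(\log(1/\eps))$, because quadratic instances cannot detect the threshold.

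\subsection{Related Works}
\paragraph{Context and Data Attribution.}
Practical methods fit surrogates to ablations~\cite{CSGM24} or accelerate LOO evaluation heuristically~\cite{LKR25}. Gunn~\cite{Gun26} introduced stability, along with sketches by complex directional derivatives, for training data deletion. The closest work to ours is~\cite{LMVZ26}, whose problem and oracle model we adopt.

\paragraph{Diagonal Estimation.}
For quadratic $\phi$, the task is to estimate the diagonal of a matrix from matrix--vector products~\cite{BKS07,BN22,DM23}. Verma, Pratap, and Kang~\cite{VPK25} study tensors under a different oracle, which accepts an independent vector in each mode. Random signs supported on the classes of a partition appear in CountSketch~\cite{CCF02} and in stochastic probing~\cite{FRS23}. Lower bounds by Gaussian conditioning appear in~\cite{SER18,JPWZ21,ACK24}. A square-root dependence on $\log(1/\delta)$ is known for trace estimation~\cite{MMMW21,JPWZ21}.

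\paragraph{Confidence Intervals.}
The HulC method~\cite{KBW21} builds confidence intervals from independent estimators with bounded median bias. Our first test uses this principle, with the bias bound supplied by roots of unity.

\section{Technical Overview}
Let $t_{i,r}=T^{(r)}[e_i^{\otimes r}]$. It suffices to estimate these diagonal entries for $r\le N\approx\log_B(1/\eps)$.

\subsection{Sketching by Hashing}
Hash the tokens into $b$ buckets and make one call per bucket, in a direction with random phases on that bucket and zeros elsewhere. A monomial in $k$ distinct variables disturbs the estimate of $t_{i,r}$ only when its other $k-1$ variables share the bucket of $i$. Stability allows its squared coefficient to be nearly $k^rB^{-2r}$. After the $b$ worst coordinates are evaluated exactly, the squared error is therefore about
\[
B^{-2r}\max_{2\le k\le r}k^rb^{-k}.
\]
Degree $2$ requires $b\approx1/\eps$. Degree $N$ requires $b\approx\max_kk^{N/k}=3^{N/3}\approx\eps^{-\gamma}$. The two requirements cross at $B=3^{1/3}$.

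\subsection{Our Approach}
The difficulty is to find the worst coordinates. Estimating their variances as in~\cite{LMVZ26} takes about $4^r$ sketches, which is too many here. However, the estimate of $t_{i,r}$ is a polynomial in random phases with constant term $t_{i,r}$. Its real part thus falls on each side of $t_{i,r}$ with probability at least $1/r$. Order statistics then give confidence intervals, and we evaluate the coordinates with the widest ones.

This loses powers of $r$, which matter only for degrees near $N$. At those degrees few entries are large, so we only need to detect them. Subharmonicity shows that a large entry produces a large observation at one of a geometric sequence of bucket counts.

\subsection{Query Complexity Lower Bound}
Substitute $x_j=w_j^s$, where $s\approx N/3$. The monomials $x_ix_jx_l$ have Frobenius norm about $3^{-N/2}$. A stable function can therefore contain a random multilinear cubic in $d\approx3^{N/3}$ variables with coefficients of size $\eps$. If the calls span far fewer than $d$ dimensions in $x$, then for most $I$ a small change of this cubic reproduces every answer for $\eps x_I^3$. So the corresponding LOO value stays hidden.

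\section{Preliminaries}
\subsection{Notation}
Logarithms are natural unless a base is shown, and $\log^+y=\max\{0,\log y\}$. We always assume $0<\delta\le1/3$ and write
\[
L=\log(1/\delta),\qquad \Lambda=\log(1/(\eps\delta)).
\]
Implicit constants, and the meaning of ``small $\eps$,'' may depend on $B$ and on other parameters declared fixed.

The Frobenius norm of a homogeneous polynomial is that of its symmetric tensor:
\begin{equation}\label{eq:frob}
\Bigl\lVert\sum_{|\beta|=r}c_\beta w^\beta\Bigr\rVert_F^2=\sum_{|\beta|=r}c_\beta^2\Big/\binom r\beta,\qquad \binom r\beta=\frac{r!}{\prod_j\beta_j!}.
\end{equation}
In particular, $\sum_it_{i,r}^2\le\norm{T^{(r)}}_F^2$. Let $M_{r,k}$ be the largest multinomial coefficient of degree $r$ with $k$ parts. Then $k^r/(r+1)^k\le M_{r,k}\le k^r$ and $M_{ks,k}=(ks)!/(s!)^k$. Stirling's formula gives $M_{r,3}=\Theta(3^r/r)$. We also use $k^{1/k}\le3^{1/3}$ for positive integers $k$.

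\subsection{Arithmetic Circuits and Computation}
As in~\cite{LMVZ26}, $\phi$ is an arithmetic circuit that is real on $[0,1]^n$, so it computes a polynomial with real coefficients. Its size is at least $n$, and complex arithmetic has unit cost.

\begin{definition}[Oracle Access~\cite{LMVZ26}]
The values $\phi(0)$ and $\nabla\phi(0)$ are free. A call specifies $w,g\in\C^n$ and an integer $p\ge1$. It returns $\phi(w)$ and the derivatives of $z\mapsto\nabla\phi(w+zg)$ at $z=0$ of orders $0,\dots,p$. Calls may be adaptive. A call is \emph{radial} if $w$ and $g$ are linearly dependent.
\end{definition}

Both $\phi(e_i)$ and $T^{(r)}[\cdot,g^{\otimes(r-1)}]=\frac1r[z^{r-1}]\nabla\phi(zg)$ can be obtained from one radial call. For $r\ge2$, backward and forward differentiation compute the latter with $O(\size(\phi)r\log r)$ operations and $O(\size(\phi)r)$ space~\cite[Section~4.2]{LMVZ26}.

\section{The Toolkit}
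Throughout this section, fix $r\ge2$ and write $T=T^{(r)}$ and $t_i=t_{i,r}$. We assume $T\ne0$, since the statements are trivial otherwise.

\subsection{Hashed Sketches of Symmetric Tensors}
A \emph{hashed sketch with $b$ buckets} draws a uniformly random map $h:[n]\to[b]$ and independent uniform phases $\omega_1,\dots,\omega_n$ on the unit circle. It makes one call for each direction $g_a=\sum_{j:h(j)=a}\omega_je_j$, and it stores the $n$ numbers
\[
Y_i^{(b)}=\overline{\omega_i}^{\,r-1}\,T\bigl[e_i\otimes g_{h(i)}^{\otimes(r-1)}\bigr].
\]
Define $v_r(b)=\max_{2\le k\le r}M_{r,k}\,b^{1-k}$.

\begin{lemma}[Hashed Sketches]\label{lem:hash}
The following hold.
\begin{enumerate}
\item $\E Y_i^{(b)}=t_i$ and $\sum_i\E|Y_i^{(b)}-t_i|^2\le v_r(b)\norm T_F^2$.
\item Each of the events $\operatorname{Re}Y_i^{(b)}\ge t_i$ and $\operatorname{Re}Y_i^{(b)}\le t_i$ has probability at least $1/r$.
\item If $b'\le b$ and $\eta>0$, then
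$\log^+(|t_i|/\eta)\le\E\log^+(|Y_i^{(b)}|/\eta)\le\E\log^+(|Y_i^{(b')}|/\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T[w^{\otimes r}]=\sum_\beta c_\beta w^\beta$. For $j\ne i$, put $u_j=\mathbf 1[h(j)=h(i)]\,\omega_j\overline{\omega_i}$. These variables are independent. Each is a uniform phase with probability $1/b$ and is zero otherwise. We have
\[
Y_i^{(b)}=\Psi(u),\qquad \Psi(u)=\sum_{\beta:\,\beta_i\ge1}\frac{\beta_i}{r}\,c_\beta\prod_{j\ne i}u_j^{\beta_j},\qquad\Psi(0)=t_i .
\]
Since $|\beta|=r$, distinct $\beta$ give distinct monomials in $u$, and these are orthogonal. If $\beta$ has $k(\beta)$ nonzero entries, its monomial has second moment $b^{1-k(\beta)}$. Hence $\E Y_i^{(b)}=t_i$ and
\[
\sum_i\E|Y_i^{(b)}-t_i|^2=\sum_{\beta:\,k(\beta)\ge2}c_\beta^2\,b^{1-k(\beta)}\sum_i(\beta_i/r)^2\le v_r(b)\norm T_F^2
\]
by \eqref{eq:frob}. This proves (i).

The polynomial $\Psi$ has degree less than $r$. So the average of $\Psi(\zeta u)$ over the $r$-th roots of unity $\zeta$ is $t_i$. At least one of these $r$ values has real part at least $t_i$, and at least one has real part at most $t_i$. Each $\zeta u$ is distributed as $u$, which proves (ii).

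For (iii), note that $\log^+(|\Psi|/\eta)$ is subharmonic in each variable. Replacing a zero coordinate by an independent uniform phase therefore cannot decrease its expectation. Couple the two sketches so that the support of $u$ for $b$ is contained in its support for $b'$, and add one coordinate at a time, starting from $u=0$.
\end{proof}

\subsection{Estimation by Order Statistics}
For positive integers $b,q$, the procedure $\textsc{Estimate}(r,b,q)$ draws $8rq$ independent sketches with $b$ buckets. For each $i$, it forms the interval between the $2q$-th smallest and the $2q$-th largest observed values of $\operatorname{Re}Y_i^{(b)}$. It returns the midpoints $\widehat t_i$ and the set $S$ of the $\min\{n,qb\}$ coordinates with the widest intervals.

\begin{lemma}[Estimation]\label{lem:estimate}
With probability at least $1-be^{-q}$, every $i\notin S$ satisfies
\[
|\widehat t_i-t_i|\le40r\norm T_F\sqrt{v_r(b)/(qb)}.
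\]
\end{lemma}

\begin{proof}
Let $\eta$ denote the right-hand side and put $K=qb$. An observation of coordinate $i$ \emph{deviates} if it is farther than $\eta$ from $t_i$. Let $p_i$ be the probability of this event. Lemma~\ref{lem:hash}(i) gives $\sum_ip_i\le\rho:=K/(1600r^2)$. Call $i$ \emph{noisy} if at least $2q$ of its observations deviate. The interval of any other coordinate lies in $[t_i-\eta,t_i+\eta]$.

\emph{Few Coordinates Are Noisy.}
Call a sketch \emph{overloaded} if more than $200r\rho$ coordinates deviate in it. By Markov's inequality, this has probability at most $1/(200r)$. The probability that at least $q$ sketches are overloaded is at most
\[
\binom{8rq}{q}(200r)^{-q}\le(8e/200)^q\le e^{-2q}.
\]
Outside this event, each noisy coordinate deviates in more than $q$ sketches that are not overloaded. There are then at most $8rq\cdot200r\rho/q=K$ noisy coordinates.

\emph{Noisy Coordinates Have Valid Intervals.}
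By Lemma~\ref{lem:hash}(ii), the number of observations on either side of $t_i$ (including ties) is binomial with mean at least $8q$. By the Chernoff bound, the interval misses $t_i$ with probability at most $2e^{-2q}$. Coordinate $i$ is noisy with probability at most $\binom{8rq}{2q}p_i^{2q}\le(4erp_i)^{2q}$. So both events occur with probability at most
\[
e^{-2q}\min\{2,(4e^2rp_i)^{2q}\}\le8e^2rp_i\,e^{-2q}.
\]
The sum of these bounds over $i$ is at most $Ke^{-2q}$.

The total failure probability is at most $(K+1)e^{-2q}\le be^{-q}$. On success, at most $K$ intervals are wider than $2\eta$, and all their coordinates belong to $S$. If $i\notin S$ is noisy, its interval contains $t_i$ and has width at most $2\eta$. If it is not noisy, its interval lies in $[t_i-\eta,t_i+\eta]$. In both cases $|\widehat t_i-t_i|\le\eta$.
\end{proof}

\subsection{Screening at High Degree}
For $R\ge1$ and a positive integer $q$, the procedure $\textsc{Screen}(r,R,q)$ sets
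\[
b=\lceil(R^23^r/r)^{1/3}\rceil,\qquad J=\lceil2\log_2r\rceil,\qquad b_\nu=\lceil b/4^\nu\rceil\quad(0\le\nu\le J).
\]
For each $\nu<J$, it draws $2^{\nu+1}q$ independent sketches with $b_\nu$ buckets. The \emph{score} of $i$ is the maximum of $e^{2-2^\nu}|Y_i^{(b_\nu)}|$ over all these sketches. The procedure returns the set $S$ of the $\min\{n,C_0q^2b\}$ coordinates with the highest scores, where $C_0$ is a large absolute integer constant.

\begin{lemma}[Screening]\label{lem:screen}
Suppose $r$ exceeds an absolute constant and $R\le e^{r/20}$. Then $\textsc{Screen}$ makes $O(qb)$ calls. With probability at least $1-R^2e^{-q}-1/q$, every $i\notin S$ satisfies $|t_i|\le\norm T_F/R$.
\end{lemma}

\begin{proof}
Since $4^J\le4r^4\le b$, we have $b_\nu\le2b/4^\nu$, and there are at most $8qb$ calls. Put $\eta=\norm T_F/R$ and $\eta_\nu=\eta e^{2^\nu-2}$. Call a coordinate \emph{flagged} if its score exceeds $\eta$.

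\emph{Large Entries Are Flagged.}
Fix $i$ with $|t_i|>\eta$. There are at most $R^2$ such coordinates. Define
\[
p_\nu=\Pr(|Y_i^{(b_\nu)}|>\eta_\nu),\qquad a_\nu=\E\log^+(|Y_i^{(b_\nu)}|/\eta_\nu).
\]
For $y\ge0$, we have $\log^+(y/\eta_\nu)\le2^\nu\mathbf 1[y>\eta_\nu]+\log^+(y/\eta_{\nu+1})$. Lemma~\ref{lem:hash}(iii) thus gives
\[
a_0\ge1,\qquad a_\nu\le2^\nu p_\nu+a_{\nu+1}.
\]
Using $\log^+y\le y^2$, Lemma~\ref{lem:hash}(i), and $v_r\le r^r$, we get $a_J\le2r^rR^2e^{4-2r^2}\le1/2$. Therefore $\sum_{\nu<J}2^\nu p_\nu\ge1/2$. The probability that $i$ is not flagged is at most $\exp(-q\sum_{\nu<J}2^{\nu+1}p_\nu)\le e^{-q}$.

\emph{Few Coordinates Are Flagged.}
Since $4/3<3^{1/3}$ and $3^{1/3}e^{1/30}<3/2$, for large $r$ all the bucket counts satisfy
\[
r(4/3)^r\le b_\nu\le(3/2)^r/r.
\]
The upper bound gives $2^r/b_\nu\le3^r/(rb_\nu^2)$. The lower bound and $k/3\le(4/3)^{k-3}$ give $k^rb_\nu^{1-k}\le3^r/(rb_\nu^2)$ for $k\ge4$. Together with $M_{r,3}=O(3^r/r)$, this yields
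\[
v_r(b_\nu)=O\bigl(3^r/(rb_\nu^2)\bigr)=O(16^\nu b/R^2).
\]
By Lemma~\ref{lem:hash}(i) and Markov's inequality, the expected number of flagged coordinates is at most
\[
\sum_{\nu<J}2^{\nu+1}q\,e^{4-2^{\nu+1}}R^2\bigl(1+v_r(b_\nu)\bigr)=O\bigl(q(R^2+b)\bigr)=O(qb),
\]
where we used $R^2\le e^{r/10}\le b$. With probability at least $1-1/q$, at most $C_0q^2b$ coordinates are flagged, and then they all belong to $S$.
\end{proof}

\section{Context Attribution}
\subsection{The Context Attribution Problem}
Call $\phi$ \emph{admissible} for radius $B$ if $\norm{T^{(r)}}_F\le B^{-r}$ for all $r\ge1$. Let $Q_B(n,\eps,\delta)$ be the least worst-case number of calls with which a randomized algorithm estimates all LOO values of every admissible $\phi$ to error $\eps$, with probability at least $1-\delta$. Define $Q_B^\rad\ge Q_B$ in the same way using only radial calls. Finally, put
\[
\gamma=\frac{\log_B3}{3},\qquad c_B=\inf_{k\ge3}\frac{2(k-\log_Bk)}{k-2},
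\]
where $k$ ranges over integers. For $B>1$ we have $c_B<2$, and $c_B>0$ exactly when $B>3^{1/3}$.

\subsection{Our Attribution Algorithm}
\begin{theorem}[LOO Attribution]\label{thm:upper}
Fix $B>1$ and let $\eps$ be small. In each case below, there is a randomized algorithm that makes $O(\min\{n,m\})$ radial calls. For every $\alpha$-stable $\phi$ with $\alpha(B)<\infty$, with probability at least $1-\delta$, its estimates satisfy
\[
\max_i|\widehat L_i-\phi(e_i)|\le\eps\,\alpha(B).
\]
\begin{enumerate}
\item For fixed $\delta$, one may take $m=\sqrt{\log(1/\eps)}/\eps+\eps^{-\gamma}/\log^{1/3}(1/\eps)$.
\item If $B>3^{1/3}$, $c\in(0,c_B)$ is fixed, and $L\le\eps^{-c}$, one may take $m=\sqrt\Lambda/\eps$.
\item For every $\delta$, one may take
$m=\log^5(1/\eps)\bigl(\sqrt\Lambda/\eps+\sup_{k\ge2}\Lambda^{1-1/k}\eps^{-(\log_Bk)/k}\bigr)$.
\end{enumerate}
The algorithm does not need to know $\alpha(B)$. It uses $\widetilde O(\size(\phi))$ operations per call, where $\widetilde O$ hides powers of $\log(1/\eps)$, and $O((\size(\phi)+n\Lambda)\log(1/\eps))$ space.
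\end{theorem}

\paragraph{Algorithm Description.}
Let $N$ be the least integer with $B^{-N}\le\eps\min\{1,(B-1)/3\}$, so $N=\log_B(1/\eps)+O(1)$. Put $N'=N-\lceil\sqrt N\rceil$ in case (i) with $B\le3^{1/3}$, and $N'=N$ otherwise. For a large constant $C=C(B)$, set
\begin{gather*}
q=\lceil C\Lambda\rceil,\qquad b(r)=\left\lceil\max_{2\le k\le r}\left(\frac{6400\,r^6k^r}{B^{2r}\eps^2q}\right)^{1/k}\right\rceil,\\
R_j=5(j+1)^2B^j,\qquad q_j=\lceil C(j+1)^2/\delta\rceil.
\end{gather*}
If the following procedure would use more than $n$ calls, we evaluate every LOO value directly.

\paragraph{Pseudocode.}
\begin{enumerate}[label=\arabic*.]
\item For $2\le r\le N'$, run $\textsc{Estimate}(r,b(r),q)$ to obtain $S_r$ and the estimates $\widehat t_{i,r}$.
\item For $N'<r\le N$, run $\textsc{Screen}(r,R_{N-r},q_{N-r})$ to obtain $S_r$.
\item For $i\in\bigcup_rS_r$, evaluate and output $\widehat L_i=\phi(e_i)$.
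\item For every other $i$, output $\widehat L_i=\phi(0)+\partial_i\phi(0)+\sum_{r=2}^{N'}\widehat t_{i,r}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Multiplying $\phi$ by a positive constant multiplies all outputs by that constant. So we may assume that $\phi$ is admissible and prove error at most $\eps$.

\emph{Failure Probability.}
We have $b(r)\le1+80r^33^{r/3}/\eps$, so $\log b(r)=O(\log(1/\eps))$. For large $C$, Step 1 fails with probability at most $\sum_rb(r)e^{-q}\le\delta/2$. In Step 2, $j=N-r\le\sqrt N$, so Lemma~\ref{lem:screen} applies for small $\eps$. That step fails with probability at most $\sum_j(R_j^2e^{-q_j}+1/q_j)\le\delta/2$.

\emph{Estimation Error.}
Suppose both steps succeed, and fix $i\notin\bigcup_rS_r$. The choice of $b(r)$ gives $v_r(b(r))/(qb(r))\le B^{2r}\eps^2/(6400r^6)$. By Lemma~\ref{lem:estimate}, $|\widehat t_{i,r}-t_{i,r}|\le\eps/(2r^2)$ for $2\le r\le N'$. By Lemma~\ref{lem:screen}, $|t_{i,N-j}|\le\eps/(5(j+1)^2)$ for each screened degree. Thus
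\[
|\widehat L_i-\phi(e_i)|\le\sum_{r\ge2}\frac{\eps}{2r^2}+\sum_{j\ge0}\frac{\eps}{5(j+1)^2}+\sum_{r>N}B^{-r}\le\eps .
\]

\emph{Evaluation Count.}
Define
\[
\kappa_{r,k}=q^{1-1/k}\bigl(k^rB^{-2r}\eps^{-2}\bigr)^{1/k}.
\]
Degree $r$ in Step 1 costs at most $9rq\,b(r)$ calls, including its exact evaluations. The total cost of these degrees is
\begin{equation}\label{eq:cost}
O\Bigl(N^2q+\sum_{r=2}^{N'}r^4\max_{2\le k\le r}\kappa_{r,k}\Bigr).
\end{equation}
For each $k$, the sequence $\kappa_{r,k}$ is geometric in $r$. Hence $\kappa_{r,k}\le\max\{\kappa_{0,k},\kappa_{N,k}\}$. Uniformly in $k\ge2$,
\[
\kappa_{0,k}=q(\eps^2q)^{-1/k}\le\max\{\sqrt q/\eps,\,q\},\qquad
\kappa_{N,k}\le q^{1-1/k}k^{N/k}=O\bigl(q^{1-1/k}\eps^{-(\log_Bk)/k}\bigr).
\]
The supremum in (iii) is at least $\Lambda$, so (iii) follows.

For (ii), the terms with $k=2$ contribute
\begin{equation}\label{eq:quad}
\sum_rr^4\kappa_{r,2}=\frac{\sqrt q}{\eps}\sum_rr^4(\sqrt2/B)^r=O(\sqrt q/\eps),
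\end{equation}
because $B>\sqrt2$. Now let $k\ge3$, so that $1/2-1/k\ge1/6$. We have $q=O(\eps^{-c})$, and the definition of $c_B$ gives $1-(\log_Bk)/k\ge c_B(1/2-1/k)$. Consequently,
\[
\frac{\kappa_{0,k}}{\sqrt q/\eps}=(\eps^2q)^{1/2-1/k}=O(\eps^{(2-c)/6}),\qquad
\frac{\kappa_{N,k}}{\sqrt q/\eps}=O(\eps^{(c_B-c)/6}).
\]
Also $q/(\sqrt q/\eps)=O(\eps^{1-c/2})$. These powers of $\eps$ absorb all powers of $N$ in \eqref{eq:cost}. This proves (ii), and also (i) for $B>3^{1/3}$.

It remains to prove (i) for $B\le3^{1/3}$. Here $B^2<3$ and $q=O(N)$. Let
\[
U=(3^N/N)^{1/3}=\Theta\bigl(\eps^{-\gamma}/\log^{1/3}(1/\eps)\bigr).
\]
Step 2 and its exact evaluations cost
\[
O\Bigl(\sum_jq_j^2\,(R_j^23^{N-j}/N)^{1/3}\Bigr)=O(U)\sum_{j\ge0}(j+1)^6(B^2/3)^{j/3}=O(U).
\]
In Step 1, write $r=N-j$ with $j\ge\sqrt N$. For $k\ge3$, we have $\kappa_{r,k}\le q\,3^{N/3}(B^2/3)^{j/3}$. These terms and $N^2q$ contribute $o(U)$ to \eqref{eq:cost}. For $k=2$, we use \eqref{eq:quad} if $B>\sqrt2$. Otherwise $\kappa_{r,2}\le\sqrt q\,2^{N/2}$, and the contribution is $o(U)$ because $\sqrt2<3^{1/3}$. This proves (i).

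\emph{Space and Time.}
Each call has order at most $N$ and takes $O(\size(\phi)N\log N)$ operations. Order statistics and top scores are found by linear-time selection. We process one degree at a time. \textsc{Estimate} stores $O(nNq)$ numbers, and \textsc{Screen} stores one running score per coordinate.
\end{proof}

\subsection{Query Complexity Lower Bound}
\begin{theorem}[Oracle Lower Bounds]\label{thm:lower}
Fix $B>1$ and let $\eps$ be small.
\begin{enumerate}
\item For all $n$ and $\delta$, $Q_B=\Omega(\min\{n,\sqrt\Lambda/\eps\})$.
\item For all $n$ and $\delta$, with $m=\min\{n,\eps^{-\gamma}/\log^{1/3}(1/\eps)\}$, we have $Q_B^\rad=\Omega(m)$ and $Q_B=\Omega(m/\log(1/\eps))$.
\item Fix an integer $k\ge4$ and a real $c$ with $\log_B2\le c<\log_Bk$. Put $\theta=(kc+\log_Bk)/(k+1)$. If $L=\eps^{-c}$ and $n\ge\eps^{-\theta}$, then $Q_B\ge\eps^{-\theta+o(1)}$.
\end{enumerate}
\end{theorem}

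For $B>3^{1/3}$, take $c=2$ and $k>\max\{3,B^2\}$ in (iii). Then $\theta>2$, while $\sqrt\Lambda/\eps+L=O(\eps^{-2})$. At radius $4$, the infimum $c_4=1.9651\ldots$ is attained at $k=41$. Taking $k=42$ and $c=1.967$ gives $\theta>1+c/2$. Taking $k=44$ and $c=2$ gives $\theta=2.0162\ldots$, against the exponent $2.0165\ldots$ in Theorem~\ref{thm:upper}(iii). These are the figures quoted in the introduction.

We cite one lower bound, which supplies the term $\sqrt{\log(1/\eps)}$ in (i).

\begin{proposition}[{\cite[Theorem~5.5]{LMVZ26}}]\label{prop:old}
Let $\eps$ be small and $n\ge1/\eps$. Estimating all LOO values of $w^\top Aw$ to error $\eps$ with probability $2/3$, for every real symmetric $A$ with $\norm A_F\le1/16$, requires $\Omega(\min\{n,\sqrt{\log(1/\eps)}/\eps\})$ calls.
\end{proposition}

The other bounds come from a standard Gaussian change of measure. Let $\cP$ be a space of real homogeneous polynomials of degree $r\ge2$, equipped with a Euclidean norm $\norm\cdot_\cP$. For a list $\cT$ of calls, the polynomials whose answers all vanish form a subspace of $\cP$. Let $\Pi_\cT$ be the orthogonal projector with this kernel.

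\begin{lemma}[Hiding a Signal]\label{lem:hide}
Let $G$ be a standard Gaussian element of $\cP$, and let $H\in\cP$ be random and independent of $G$. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item with probability at least $1-\delta/10$, $\norm G_F\le B^{-r}/2$ and $\max_i|G(e_i)|\le\eps$;
\item always, $\norm H_F\le B^{-r}/2$ and $\max_i|H(e_i)|\ge5\eps$;
\item $\E_H\exp(-\norm{\Pi_\cT H}_\cP^2/2)\ge2\delta$ for every list $\cT$ of at most $m$ calls.
\end{enumerate}
Then $Q_B>m$. If (c) is assumed only for radial calls, then $Q_B^\rad>m$.
\end{lemma}

\begin{proof}
Suppose an algorithm succeeds with $m$ calls. Fix its internal randomness and $H$. On input $G$, the transcript determines $\cT$ and $\Pi_\cT G$. Conditionally on the transcript, $G-\Pi_\cT G$ is standard Gaussian on $\ker\Pi_\cT$. This follows by induction on the calls, since each call reveals linear functionals chosen from the earlier answers.

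The density of $G\pm H$ with respect to $G$ is $\exp(\pm\langle H,G\rangle_\cP-\norm H_\cP^2/2)$. Its conditional expectation given the transcript is
\[
\exp\bigl(\pm\langle\Pi_\cT H,\Pi_\cT G\rangle_\cP-\norm{\Pi_\cT H}_\cP^2/2\bigr).
\]
The average over the two signs is at least $\exp(-\norm{\Pi_\cT H}_\cP^2/2)$.

Let $\mathcal E$ be the event that all outputs have absolute value at most $2\eps$. Average over $H$, a random sign, and the internal randomness. By (c),
\[
\Pr\nolimits_{G\pm H}(\mathcal E)\ge2\delta\,\Pr\nolimits_G(\mathcal E).
\]
By (a), (b), and correctness, $\Pr_G(\mathcal E)\ge1-1.1\delta$ and $\Pr_{G\pm H}(\mathcal E)\le1.1\delta$. These inequalities are incompatible for $\delta\le1/3$.
\end{proof}

We use two elementary facts when applying the lemma. First, let $G$ be a centered Gaussian polynomial with standard deviation at most $\tau$ in every Frobenius unit direction. By Gaussian concentration, with probability at least $1-e^{-4L}\ge1-\delta/27$,
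\begin{equation}\label{eq:conc}
\norm G_F\le(\E\norm G_F^2)^{1/2}+\tau\sqrt{8L}.
\end{equation}
Second, let $P$ be the orthogonal projector onto a subspace $V$ of a real coordinate space, and suppose $P_{II}\le1/2$. The vector $(e_I-Pe_I)/(1-P_{II})$ is orthogonal to $V$, has $I$-th entry $1$, and has squared norm at most $2$. Thus there is a linear form $y$ such that
\begin{equation}\label{eq:lev}
y\text{ does not involve }x_I,\qquad\norm y_2\le1,\qquad x_I-y\text{ vanishes on }V.
\end{equation}

\begin{lemma}[Multilinear Noise]\label{lem:multi}
Let $B>0$, and let $k\ge2$ and $s\ge1$ be integers. Put $r=ks$, suppose $\eps\le B^{-r}/(100k)$, and define
\[
d=\min\left\{n,\left\lfloor\left(\frac{M_{r,k}\,L}{1000k^2\eps^2B^{2r}}\right)^{1/k}\right\rfloor\right\}.
\]
Then $Q_B^\rad>d/(40k^2)$ and $Q_B>d/(40k^2(s+1))$.
\end{lemma}

\begin{proof}
Put $x_j=w_j^s$ for $j\in[d]$, and let $\cP$ consist of the forms of degree $k$ in $x$. Give $G$ independent centered Gaussian coefficients. The multilinear monomials have variance $\sigma^2=50k^2\eps^2/L$. The others have a positive variance so small that their sum has Frobenius norm at most $\eps$ with probability at least $1-\delta/20$. Choose $\norm\cdot_\cP$ so that $G$ is standard. Let $H=5\eps x_I^k$ for uniform $I\in[d]$. All Frobenius norms are taken in the variables $w$.

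\emph{Admissibility.}
Condition (b) is immediate. Each multilinear monomial has squared Frobenius norm $1/M_{r,k}$ and vanishes at every $e_i$. By \eqref{eq:conc}, with probability at least $1-\delta/27$ the multilinear part of $G$ has norm at most
\[
\sigma\sqrt{d^k/M_{r,k}}+\sigma\sqrt{8L}\le(20^{-1/2}+0.2)B^{-r}<0.43B^{-r}.
\]
Since $\eps\le B^{-r}/200$, condition (a) follows.

\emph{The Queried Subspace.}
A call $(w,g)$ traces the curve $x(z)=((w_j+zg_j)^s)_{j\in[d]}$. Let $V\subseteq\R^d$ be spanned by the real and imaginary parts of the coefficient vectors of all these curves. A call adds at most $2(s+1)$ dimensions, and a radial call adds at most $2$. Under either budget in the statement, $\dim V\le d/(20k^2)$.

Along with $I$, choose uniformly random disjoint sets $S_1,\dots,S_k\subseteq[d]\setminus\{I\}$ of size $\lfloor(d-1)/k\rfloor$. Let $P_t$ be the orthogonal projector onto the restriction of $V$ to the coordinates $S_t\cup\{I\}$. This set has at least $d/k$ elements, and given the set, $I$ is uniform in it. Hence $\E(P_t)_{II}\le k\dim V/d$. With probability at least $0.9$, all $k$ of these diagonal entries are at most $1/2$. In that case, \eqref{eq:lev} gives linear forms $y_t$, supported on $S_t$ and of norm at most $1$, such that $\lambda_t=x_I-y_t$ vanishes on $V$.

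\emph{Simulating the Signal.}
Define
\[
u=x_I\sum_{t=1}^k\prod_{t'\ne t}y_{t'}-(k-1)\prod_{t=1}^ky_t .
\]
This form is multilinear, and its squared coefficients sum to at most $k+(k-1)^2\le k^2$. Substitute $y_t=x_I-\lambda_t$ and expand in the $\lambda_t$. The term of order zero is $x_I^k$, and the terms of order one cancel. So every term of $u-x_I^k$ contains two factors that vanish on all queried lines. Its value and gradient vanish on those lines, and therefore $\Pi_\cT H=\Pi_\cT(5\eps u)$. It follows that
\[
\norm{\Pi_\cT H}_\cP^2\le25\eps^2k^2/\sigma^2=L/2.
\]
The expectation in (c) is at least $0.9\,\delta^{1/4}\ge2\delta$, and Lemma~\ref{lem:hide} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), Lemma~\ref{lem:multi} with $k=2$ and $s=1$ gives $\Omega(\min\{n,\sqrt L/\eps\})$. This is $\Omega(n)$ if $n<16/(B^2\eps)$. Otherwise, Proposition~\ref{prop:old}, rescaled by $16/B^2$, also gives $\Omega(\min\{n,\sqrt{\log(1/\eps)}/\eps\})$. Take the larger of the two bounds.

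For (ii), use $k=3$ and the largest $s$ with $\eps\le B^{-3s}/300$. Then $s=\frac13\log_B(1/\eps)+O(1)$ and $M_{3s,3}^{1/3}=\Theta(3^ss^{-1/3})=\Theta(\eps^{-\gamma}/\log^{1/3}(1/\eps))$. So $d=\Omega(m)$.

Part (iii) is proved in Appendix~\ref{app:small}.
\end{proof}

The restriction to $B>1$ is necessary. If $B\le1$, $\eps\le1/300$, and $n\ge2$, take $k=3$ and $s=\lceil2\log n\rceil$ in Lemma~\ref{lem:multi}. Since $M_{3s,3}\ge6^s$, we get $d=n$ and $Q_B=\Omega(n/\log n)$.

\appendix
\section{Exponentially Small Failure Probability}\label{app:small}
We prove Theorem~\ref{thm:lower}(iii). The signal now contains two random linear factors. With small but sufficient probability, they nearly cancel it in the directions where it is most visible. Constants in this appendix may depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Fix $\theta'\in(c,\theta)$. Let $s$ be the largest integer with $B^{-ks}\ge500\eps$, and set
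\[
r=ks,\qquad d=\lfloor\eps^{-\theta'}\rfloor,\qquad\ell=\lfloor L/\log^2(1/\eps)\rfloor,\qquad\sigma^2=\eps^2d\,\ell^{-k}.
\]
We show that $m\le d/(32kr)$ calls do not suffice. Since $\theta'$ is arbitrary, this proves the theorem. The hypotheses give $\theta-c\le\log_B(k/2)/(k+1)\le c$. Together with $k^2\le2^k$ and $\log_B2\le c<\theta'$, this shows that for small $\eps$,
\begin{equation}\label{eq:ranges}
\theta'<2c,\qquad1\le d/\ell\le(k/2)^s,\qquad k^{2s+1}\le d.
\end{equation}

\emph{The Instance.}
Put $x_j=w_j^s$ for $j\in[d]$. Let $\cP_p$ be the space of real forms of degree $p$ in $x$. Write $|\cdot|$ for their Frobenius norm \emph{as polynomials in $x$}, and keep $\norm\cdot_F$ for the norm in $w$. Multiplication $\cP_p\otimes\cP_{p'}\to\cP_{p+p'}$ symmetrizes a tensor, so it is a contraction for $|\cdot|$.

Let $\cP=\cP_k$ with norm $|\cdot|/\sigma$, and let $G$ be its standard Gaussian. The coefficient of $x^\beta$ in $G$ has variance $\sigma^2\binom k\beta$. Let
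\[
H=5\eps\,x_I^{k-2}(x_I+\zeta_1)(x_I+\zeta_2).
\]
Here $I\in[d]$ is uniform, and $\zeta_1,\zeta_2$ are independent linear forms in the variables other than $x_I$. Their coefficients are independent $\mathcal N(0,1/\ell)$, conditioned on $|\zeta_t|\le5\sqrt{d/\ell}$.

\emph{Admissibility.}
We have $H(e_I)=5\eps$. The bounds $\binom rs\ge k^s$ and $\binom r{2s}\ge(k/2)^{2s}$, with \eqref{eq:frob} and \eqref{eq:ranges}, give
\[
\norm H_F\le5\eps\bigl(1+10\sqrt{d/\ell}\;k^{-s/2}+25\sqrt2\,(d/\ell)(k/2)^{-s}\bigr)\le250\eps\le B^{-r}/2.
\]
This is condition (b) of Lemma~\ref{lem:hide}.

For $1\le a\le k$, we have $(sa)!/(s!)^a\le a^{sa}\le k^{2s(a-1)}$. So if $\beta$ has $j$ nonzero entries, then $1/\binom r{s\beta}\le k^{2s(k-j)}/M_{r,k}$. Sum this over ordered $k$-tuples of variables. At each position there are at most $d$ new variables and at most $k$ repeated ones. Hence
\[
\E\norm G_F^2\le\frac{\sigma^2(d+k^{2s+1})^k}{M_{r,k}}\le\eps^{2+(k+1)(\theta-\theta')-o(1)}=o(\eps^2).
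\]
Since $\binom k\beta\le\binom r{s\beta}$, we may take $\tau=\sigma$ in \eqref{eq:conc}. By \eqref{eq:ranges}, $\sigma^2L=\eps^{2+(k-1)c-\theta'-o(1)}=o(\eps^2)$. Thus $\norm G_F\le\eps$ with probability at least $1-\delta/27$, which gives (a).

\emph{Choosing a Coordinate.}
Fix a list $\cT$ of at most $m$ calls. Write $\Pi=\Pi_\cT$ and $D=4rm\le d/(8k)$. Let $\cI$ be the ideal generated by the real forms in $x$ that vanish on every queried curve $x(z)$. Let $\Pi_p$ be the orthogonal projector on $\cP_p$ with kernel $\cI\cap\cP_p$. Counting real and imaginary parts of coefficients in $z$ gives
\[
\operatorname{rank}\Pi_p\le2m(ps+1)\le D\quad(1\le p\le k),\qquad\operatorname{rank}\Pi\le2m(rd+1)\le dD.
\]
Moreover, $\Pi$ annihilates $\cI^2\cap\cP_k$. For $i\in[d]$, define linear maps
\begin{align*}
X_{i,p}f&=\Pi_{p+1}(x_if)&&\text{on }\cP_p,\quad0\le p\le k-2,\\
A_{i,p}(f\otimes g)&=\Pi(x_ifg)&&\text{on }\cP_p\otimes\cP_{k-1-p},\quad1\le p\le k-2,\\
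A'_{i,p}(f\otimes g)&=\Pi\bigl((X_{i,p}f)\,g\bigr)&&\text{on }\cP_p\otimes\cP_{k-1-p},\quad1\le p\le k-2.
\end{align*}
For each $p$, each of these three families consists of the $d$ blocks of a single contraction, obtained by treating $x_i$ as an additional tensor factor. The squared Hilbert--Schmidt norm of a contraction is at most its rank. Therefore
\[
\sum_{i,p}\norm{X_{i,p}}_{\rm HS}^2\le kD\le d/8,\qquad\sum_{i,p}\bigl(\norm{A_{i,p}}_{\rm HS}^2+\norm{A'_{i,p}}_{\rm HS}^2\bigr)\le2kdD\le d^2/4.
\]
By Markov's inequality, at least half of the coordinates $I$ satisfy, for every $p$,
\begin{equation}\label{eq:good}
\norm{X_{I,p}}_{\rm HS}^2\le1/2,\qquad\norm{A_{I,p}}_{\rm HS}^2\le d,\qquad\norm{A'_{I,p}}_{\rm HS}^2\le d.
\end{equation}
Fix such an $I$. The case $p=0$ and \eqref{eq:lev} give $\lambda=x_I-y\in\cI$, where $y$ does not involve $x_I$ and $|y|\le1$.

For a linear form $f$, write $f^{(0)}=f$ and $f^{(j)}=X_{I,j}f^{(j-1)}$. Each $X_{I,j}$ has at most $\ell$ singular values larger than $\ell^{-1/2}$. Require each $\xi^{(j-1)}$ to be orthogonal to the corresponding right singular vectors. This defines a subspace $W$ of codimension at most $k\ell$ among the linear forms not involving $x_I$, on which
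\begin{equation}\label{eq:decay}
|\xi^{(j)}|^2\le\ell^{-j}|\xi|^2\qquad(0\le j\le k-2).
\end{equation}

\emph{Reducing the Signal.}
Let $\xi_1,\xi_2$ be independent centered Gaussians on $W$, each with covariance $\ell^{-1}$ times the identity. Put $f_t=\lambda+\xi_t$. For $j\ge1$, we have $f_t^{(j)}=\xi_t^{(j)}$, because $\lambda\in\cI$. Write $Z_{i,j}=f_1^{(i)}f_2^{(j)}$. Since $x_If_t^{(j)}-f_t^{(j+1)}\in\cI$, multiplying two such differences gives
\[
x_I^2Z_{i,j}\equiv x_IZ_{i+1,j}+x_IZ_{i,j+1}-Z_{i+1,j+1}\pmod{\cI^2}.
\]
By induction on $1\le a\le k-2$,
\begin{equation}\label{eq:reduce}
x_I^af_1f_2\equiv x_I\sum_{\substack{i+j=a-1\\ i,j\ge0}}Z_{i,j}-\sum_{\substack{i+j=a\\ i,j\ge1}}Z_{i,j}\pmod{\cI^2}.
\end{equation}
Take $a=k-2$. By \eqref{eq:decay}, the covariance of $\xi_t^{(j)}$ is at most $\ell^{-(j+1)}$ times the identity. The right side of \eqref{eq:reduce} has three kinds of terms.
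\begin{itemize}
\item For $i+j=k-3$, we have $\Pi(x_I\xi_1^{(i)}\xi_2^{(j)})=A_{I,i+1}(\xi_1^{(i)}\otimes\xi_2^{(j)})$. By independence and \eqref{eq:good}, its expected squared norm is at most $d\ell^{-(k-1)}$.
\item For $i+j=k-2$ with $i,j\ge1$, we have $\Pi(\xi_1^{(i)}\xi_2^{(j)})=A'_{I,i}(\xi_1^{(i-1)}\otimes\xi_2^{(j)})$. The same bound holds.
\item The two remaining terms are $x_I\lambda\xi_t^{(k-3)}\equiv\lambda\xi_t^{(k-2)}\pmod{\cI^2}$. By \eqref{eq:decay}, $\E|\lambda\xi_t^{(k-2)}|^2\le2d\ell^{-(k-1)}$.
\end{itemize}
So, by Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:event}
|\Pi(x_I^{k-2}f_1f_2)|^2=O(d\ell^{-(k-1)})\qquad\text{and}\qquad|\xi_1|^2,|\xi_2|^2\le8d/\ell .
\end{equation}

\emph{The Probability of Cancellation.}
Decompose $\zeta_t+y=\xi_t+\chi_t$, with $\xi_t\in W$ and $\chi_t\perp W$. Then $x_I+\zeta_t=f_t+\chi_t$. Let $\mathcal A$ be the event that \eqref{eq:event} holds and $|\chi_1|,|\chi_2|\le\ell^{-k}$.

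Suppose first that the forms $\zeta_t+y$ have independent $\mathcal N(0,1/\ell)$ coefficients. Then the $\xi_t$ have the law used above and are independent of the $\chi_t$. Each $\chi_t$ is Gaussian in dimension at most $k\ell$. Requiring each of its orthonormal coordinates to be at most $\ell^{-k}/\sqrt{k\ell}$ in absolute value shows that $\mathcal A$ has probability $\pi_0\ge\exp(-O(\ell\log\ell))$.

In the instance it is the $\zeta_t$ that are centered. The likelihood ratio between the two Gaussian laws has second moment $\exp(2\ell|y|^2)\le e^{2\ell}$. By Cauchy--Schwarz, $\mathcal A$ has probability at least $\pi_0^2e^{-2\ell}$ under the centered law. On $\mathcal A$ we have $|\zeta_t|\le5\sqrt{d/\ell}$, so conditioning on these bounds only increases its probability.

On $\mathcal A$, replacing $f_t$ by $f_t+\chi_t$ changes $x_I^{k-2}f_1f_2$ by $O(\ell^{-k}\sqrt{d/\ell})$ in norm. Hence
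\[
\norm{\Pi H}_\cP^2=O\bigl(\eps^2d\ell^{-(k-1)}/\sigma^2\bigr)=O(\ell).
\]
Averaging over $I$, we obtain
\[
\E_H\exp(-\norm{\Pi H}_\cP^2/2)\ge\exp(-O(\ell\log\ell))=e^{-o(L)}\ge2\delta.
\]
This is condition (c), and Lemma~\ref{lem:hide} completes the proof.
\end{proof}

\end{document}
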